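\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\range}{\mathcal{R}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\ds}{\,\mathrm{d}s}

\title{Cantor sets and local uniqueness for the Helmholtz equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the local uniqueness theorem of Harrach, Pohjola and Salo for the Helmholtz equation with partial boundary data, including the existence of infinitely many positive eigenvalues, and of their monotonicity test for scatterers. We shrink the set where the coefficients differ to a compact set of positive measure whose points have only irrational coordinates. Such a set does not disconnect the domain and supports no nonzero $H^1$-function, so every $L^2$-function on it is a limit of solutions. Localized potentials then follow from one orthogonality argument, and unique continuation is needed only from open sets.
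\end{abstract}

\section{Introduction}

Consider a bounded Lipschitz domain $\Omega\subset\R^n$, $n\geq2$, a nonempty relatively open set $\Sigma\subseteq\partial\Omega$, and a frequency $k>0$. All functions are real-valued, and relations between them are meant almost everywhere. For a coefficient $q\in L^\infty(\Omega)$ and $g\in L^2(\Sigma)$, we study the Neumann problem
\begin{equation}\label{eq:helm}
(\Delta+k^2q)u=0\quad\text{in }\Omega,\qquad
\partial_\nu u=g\quad\text{on }\Sigma,\qquad
\partial_\nu u=0\quad\text{on }\partial\Omega\setminus\Sigma.
\end{equation}
We call $q$ \emph{non-resonant} if $u=0$ is the only $H^1(\Omega)$-solution for $g=0$. In this case the local Neumann-to-Dirichlet operator $\Lambda(q):g\mapsto u|_\Sigma$ is compact and self-adjoint on $L^2(\Sigma)$. Our aim is a simple proof of the following theorem of Harrach, Pohjola and Salo \cite[Theorem~1.1]{HPS19a}.

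\begin{theorem}\label{thm:local}
Let $q_1,q_2\in L^\infty(\Omega)$ be non-resonant. Suppose that $q_1\leq q_2$ on a connected, relatively open set $O\subseteq\overline\Omega$ that meets $\Sigma$. If $q_1|_O\not\equiv q_2|_O$, then $\Lambda(q_2)-\Lambda(q_1)$ has infinitely many positive eigenvalues. In particular, $\Lambda(q_1)=\Lambda(q_2)$ forces $q_1=q_2$ in $O$.
\end{theorem}

The same argument gives their second main result, a test for the support of a scatterer. For compact self-adjoint operators we write $A_1\leq_d A_2$ if $A_2-A_1$ has at most $d$ negative eigenvalues, counted with multiplicity, and $A_1\leq_{\mathrm{fin}}A_2$ if this holds for some finite $d$. For open $B\subseteq\Omega$, let $T_B$ be the compact self-adjoint operator on $L^2(\Sigma)$ with quadratic form $g\mapsto k^2\int_Bu^2\dx$, where $u$ solves \eqref{eq:helm} with $q\equiv1$.

\begin{theorem}\label{thm:test}
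Let $D$ be open, with $\overline D\subset\Omega$ and $\Omega\setminus\overline D$ connected. Let $q\in L^\infty(\Omega)$ satisfy $q=1$ outside $D$ and $q\geq q_{\min}>1$ in $D$, and let $q$ and $1$ be non-resonant. Then, for open $B\subseteq\Omega$ and $0<\alpha\leq q_{\min}-1$,
\[
B\subseteq D\quad\Longrightarrow\quad
\alpha T_B\leq_{\mathrm{fin}}\Lambda(q)-\Lambda(1)
\quad\Longrightarrow\quad B\subseteq\overline D.
\]
The three conditions are equivalent if $D$ is the interior of $\overline D$.
\end{theorem}

In \cite[Theorem~1.2]{HPS19a} the last condition is printed as $B\subseteq D$. The closure is necessary for general open $D$, and it is implicit in the proof given there, see remark~\ref{rem:closure}.

We now describe the earlier work and what is changed here. The combination of a monotonicity inequality with the localized potentials of Gebauer \cite{Geb08} was used by Harrach and Ullrich \cite{HU17} to prove local uniqueness for coercive Schr\"odinger equations. Harrach, Pohjola and Salo removed coercivity by working on subspaces of finite codimension, and we keep their strategy. Their dimension bounds were improved in \cite{HPS19b}, and Furuya \cite{Fur21} gave an abstract version of the monotonicity test. Uniqueness from local data without a sign condition has recently been established for $n\geq3$, see Feizmohammadi and Krupchyk \cite{FK26} for smooth potentials and domains, and for references covering bounded potentials. That theory is much more involved, and uniqueness alone says nothing about the signs of the eigenvalues.

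The difficulty in theorem~\ref{thm:local} is that $\{q_2>q_1\}$ is merely measurable. In \cite{HU17}, and in both constructions of localized potentials in \cite[Section~4]{HPS19a}, one works with the part of this set that lies in a small ball and applies unique continuation from sets of positive measure. For $n\geq3$, this principle is derived there from strong unique continuation and a theorem of de Figueiredo and Gossez \cite{dFG92}. For $n=2$, it is proved in \cite{HPS19a} with quasiconformal maps. One then either compares the ranges of two adjoint operators by gluing solutions, or constructs local solutions in the ball that satisfy finitely many constraints and can be approximated by global ones.

We use a Cantor set $K\subset\{q_2>q_1\}$ in place of the ball. On a ball, limits of solutions are again solutions. On $K$, \emph{every} $L^2$-function is a limit of solutions. So there are no local solutions to construct, no ranges to compare, and no zero sets of positive measure to rule out. Apart from textbook facts on Sobolev spaces and spectral theory, we use only the classical weak unique continuation theorem, and the proof is the same in all dimensions $n\geq2$.

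The duality argument in our approximation theorem goes back to Lax \cite{Lax56} and Malgrange \cite{Mal56}, and it is also the basis of \cite[Section~4.2]{HPS19a}. The link between $L^p$-approximation on nowhere dense sets and the absence of Sobolev functions supported on them is classical, see Polking \cite{Pol72} and Hedberg \cite{Hed78}. The set of points with irrational coordinates appears as an example in this context in \cite[Section~2.2]{HM17}. Our contribution is to choose such a set inside $\{q_2>q_1\}$ and use it to localize potentials. We are not aware of an earlier use of this device in monotonicity methods.

Section~\ref{sec:helm} fixes notation, and section~\ref{sec:mono} derives the monotonicity inequality. The new argument is in section~\ref{sec:loc}. Theorems~\ref{thm:local} and~\ref{thm:test} are deduced in sections~\ref{sec:unique} and~\ref{sec:detect}.

\section{The Helmholtz equation in a Lipschitz domain}\label{sec:helm}

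\subsection{Solution operators}

Put $a_q(u,\phi):=\int_\Omega(\nabla u\cdot\nabla\phi-k^2qu\phi)\dx$. For non-resonant $q$, the Fredholm alternative gives bounded operators $S_q:L^2(\Sigma)\to H^1(\Omega)$ and $G_q:L^2(\Omega)\to H^1(\Omega)$, uniquely defined by
\begin{equation}\label{eq:weak}
a_q(S_qg,\phi)=\int_\Sigma g\phi\ds,\qquad
a_q(G_qF,\phi)=\int_\Omega F\phi\dx
\qquad\text{for all }\phi\in H^1(\Omega).
\end{equation}
Thus $S_qg$ solves \eqref{eq:helm}, and $\Lambda(q)g=(S_qg)|_\Sigma$. Since $a_q$ is symmetric,
\begin{equation}\label{eq:recip}
\int_\Omega F\,S_qg\dx=\int_\Sigma g\,G_qF\ds.
\end{equation}

For any $q\in L^\infty(\Omega)$, the Neumann realization of $-\Delta-k^2q$ in $L^2(\Omega)$ is self-adjoint and bounded below, and it has compact resolvent. Hence the span $N(q)$ of its eigenfunctions with negative eigenvalues has finite dimension $d(q)$. For non-resonant $q$ its inverse is $G_q$, so that
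\begin{equation}\label{eq:positive}
\int_\Omega F\,G_qF\dx\geq0\qquad\text{whenever $F\perp N(q)$ in $L^2(\Omega)$.}
\end{equation}

We write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\Sigma)$. By the spectral theorem, a compact self-adjoint operator $A$ has at most $d$ negative eigenvalues if and only if $\langle Ag,g\rangle\geq0$ on some subspace of codimension at most $d$.

\subsection{Unique continuation from open sets}

We use the following classical result, see \cite[Section~17.2]{Hor94}.

\begin{theorem}\label{thm:ucp}
Let $U\subseteq\R^n$ be open and connected, and let $c\in L^\infty(U)$. If $v\in H^1_{\mathrm{loc}}(U)$ solves $\Delta v+cv=0$ in $U$ and vanishes on a nonempty open subset, then $v=0$ in $U$.
\end{theorem}

Note that $O\cap\Omega$ is connected whenever $O\subseteq\overline\Omega$ is connected and relatively open. Indeed, since $\Omega$ is Lipschitz, each point of $O$ has a neighborhood in $O$ that meets exactly one component of $O\cap\Omega$. This component depends on the point in a locally constant way, and is therefore constant.

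\section{Monotonicity}\label{sec:mono}

The next lemma is a form of \cite[Theorem~3.5 and Lemma~3.7]{HPS19a}. We obtain it from the Lippmann--Schwinger equation.

\begin{lemma}\label{lem:mono}
Let $q_1,q_2\in L^\infty(\Omega)$ be non-resonant, and put $p:=k^2(q_2-q_1)$. For $g\in L^2(\Sigma)$ and $u:=S_{q_1}g$ we have
\begin{align}
S_{q_2}g&=u+G_{q_2}(pu),\label{eq:LS}\\
\langle(\Lambda(q_2)-\Lambda(q_1))g,g\rangle
&=\int_\Omega pu^2\dx+\int_\Omega pu\,G_{q_2}(pu)\dx.\label{eq:identity}
\end{align}
The last integral is nonnegative for all $g$ in a subspace of codimension at most $d(q_2)$.
\end{lemma}

\begin{proof}
Since $a_{q_2}(u,\phi)=\int_\Sigma g\phi\ds-\int_\Omega pu\phi\dx$, equation \eqref{eq:LS} follows from \eqref{eq:weak}. The left side of \eqref{eq:identity} therefore equals $\int_\Sigma g\,G_{q_2}(pu)\ds$, which is $\int_\Omega pu\,S_{q_2}g\dx$ by \eqref{eq:recip}. Inserting \eqref{eq:LS} gives \eqref{eq:identity}. The final claim follows from \eqref{eq:positive}, because $pu\perp N(q_2)$ amounts to $d(q_2)$ linear conditions on $g$.
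\end{proof}

\section{Localized potentials on Cantor sets}\label{sec:loc}

Let $\I:=(\R\setminus\Q)^n$. The complement of $\I$ is a null set. By inner regularity of Lebesgue measure, every set of positive measure thus contains a compact subset of $\I$ of positive measure. Unique continuation passes through such sets, even if no equation is imposed on them.

\begin{lemma}\label{lem:cantor}
Let $U\subseteq\R^n$ be open and connected, let $c\in L^\infty(U)$, and let $K\subset U\cap\I$ be compact. If $v\in H^1(U)$ solves $\Delta v+cv=0$ in $U\setminus K$ and vanishes on a nonempty open subset of $U\setminus K$, then $v=0$ in all of $U$.
\end{lemma}

\begin{proof}
Any two points of $U\cap\Q^n$ can be joined in $U$ by a polygonal path with vertices in $\Q^n$ and edges parallel to the axes. Each point of this path has at least $n-1\geq1$ rational coordinates, so the path avoids $K$. Since every component of the open set $U\setminus K$ meets $\Q^n$, this set is connected. By theorem~\ref{thm:ucp}, $v=0$ in $U\setminus K$.

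For almost every line $\ell$ parallel to the first axis, $v|_{\ell\cap U}$ has a continuous representative \cite[Section~4.9]{EG92} and, by Fubini's theorem, vanishes almost everywhere on $(\ell\cap U)\setminus K$. This set is open in $\ell\cap U$, and it is dense because it contains all points with $x_1\in\Q$. Hence $v$ vanishes on $\ell\cap U$ for almost every $\ell$, so $v=0$ in $U$.
\end{proof}

For the rest of this section, $q\in L^\infty(\Omega)$ is non-resonant, and $O\subseteq\overline\Omega$ is connected, relatively open, and meets $\Sigma$. We identify functions on subsets of $\Omega$ with their extensions by zero. The following theorem says that solutions approximate any function on $K$ while tending to zero outside $O$.

\begin{theorem}\label{thm:runge}
Let $K\subset O\cap\Omega\cap\I$ be compact, put $M:=K\cup(\Omega\setminus O)$, and define
\[
L:\ L^2(\Sigma)\to L^2(M),\qquad g\mapsto(S_qg)|_M.
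\]
Then the closure of the range $\range(L)$ contains $L^2(K)$.
\end{theorem}

\begin{proof}
It suffices to show that every $F\in L^2(M)$ orthogonal to $\range(L)$ vanishes on $K$. By \eqref{eq:recip}, the function $v:=G_qF$ has zero trace on $\Sigma$.

Choose an open ball $B_0$ centered in $O\cap\Sigma$, so small that $B_0\cap\overline\Omega\subseteq O$ and $B_0\cap\partial\Omega\subseteq\Sigma$. The set $U:=(O\cap\Omega)\cup B_0$ is open and connected. Extend $v$, $q$ and $F$ by zero outside $\Omega$. Then $v\in H^1(U)$, because its trace on $U\cap\partial\Omega$ is zero. Taking $\phi\in C_c^\infty(U)$, restricted to $\Omega$, in \eqref{eq:weak} shows that
\[
-\Delta v-k^2qv=F\quad\text{in }U.
\]
Now $F=0$ in $U\setminus K$, and $v=0$ on the nonempty open set $B_0\setminus\overline\Omega$. Lemma~\ref{lem:cantor} gives $v=0$ in $U$. Hence $F=0$ in $U\supset K$.
\end{proof}

\begin{corollary}\label{cor:loc}
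Let $\rho\in L^\infty(\Omega)$ satisfy $\rho\geq0$ on $O$ and $\rho|_O\not\equiv0$. Then every subspace $W\subseteq L^2(\Sigma)$ of finite codimension contains some $g$ with
\[
\int_\Omega\rho\,(S_qg)^2\dx>0.
\]
\end{corollary}

\begin{proof}
Choose a compact set $K\subset O\cap\Omega\cap\I$ of positive measure on which $\rho>0$, and let $M$ and $L$ be as in theorem~\ref{thm:runge}. Write $L^2(\Sigma)=W+V$ with $\dim V<\infty$. The space $\overline{L(W)}+L(V)$ is closed and contains $\range(L)$, so it contains $L^2(K)$. Since $L^2(K)$ is infinite-dimensional and $L(V)$ is not, there is a nonzero $\varphi\in L^2(K)\cap\overline{L(W)}$. Take $g_j\in W$ with $Lg_j\to\varphi$. As $\rho\geq0$ on $\Omega\setminus M$,
\[
\int_\Omega\rho\,(S_qg_j)^2\dx\ \geq\ \int_M\rho\,(Lg_j)^2\dx
\ \longrightarrow\ \int_K\rho\,\varphi^2\dx>0.\qedhere
\]
\end{proof}

\section{Local uniqueness}\label{sec:unique}

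\begin{proof}[Proof of theorem~\ref{thm:local}]
Let $q_1|_O\not\equiv q_2|_O$, and suppose that $\Lambda(q_2)-\Lambda(q_1)$ has only finitely many positive eigenvalues. Its quadratic form is then nonpositive on a subspace of finite codimension. On the intersection with the subspace from lemma~\ref{lem:mono}, which again has finite codimension, we obtain
\[
\int_\Omega k^2(q_2-q_1)(S_{q_1}g)^2\dx\leq\langle(\Lambda(q_2)-\Lambda(q_1))g,g\rangle\leq0.
\]
This contradicts corollary~\ref{cor:loc} with $q=q_1$ and $\rho=k^2(q_2-q_1)$.
\end{proof}

\section{Detecting a scatterer}\label{sec:detect}

We treat both signs of the contrast and include the eigenvalue bounds of \cite[Theorems~6.1 and~6.2]{HPS19a}. Theorem~\ref{thm:test} follows from parts (a) and (c) below.

\begin{theorem}\label{thm:detect}
Let $B,D\subseteq\Omega$ be open, with $\overline D\subset\Omega$ and $\Omega\setminus\overline D$ connected. Let $q\in L^\infty(\Omega)$ equal $1$ outside $D$, and let $q$ and $1$ be non-resonant.
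\begin{enumerate}
\item[(a)] If $B\subseteq D$ and $1<q_{\min}\leq q\leq q_{\max}$ in $D$, then $\alpha T_B\leq_{d(q_{\max})}\Lambda(q)-\Lambda(1)$ for every $\alpha\leq q_{\min}-1$.
\item[(b)] If $B\subseteq D$ and $q\leq q_{\max}<1$ in $D$, then there is $\alpha_{\max}>0$ such that $\alpha T_B\leq_{d(1)}\Lambda(1)-\Lambda(q)$ for every $\alpha\leq\alpha_{\max}$.
\item[(c)] If $B\not\subseteq\overline D$ and $\alpha>0$, then both operators $\pm(\Lambda(q)-\Lambda(1))-\alpha T_B$ have infinitely many negative eigenvalues.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Apply lemma~\ref{lem:mono} with $(q_1,q_2)=(1,q)$. We have $q-1\geq\alpha\chi_B$, and $d(q)\leq d(q_{\max})$ by the min-max principle.

(b) Apply lemma~\ref{lem:mono} with $(q_1,q_2)=(q,1)$. Since $p$ vanishes outside $D$, \eqref{eq:LS} gives a constant $C>0$ with $\int_D(S_1g)^2\dx\leq C\int_D(S_qg)^2\dx$ for all $g$. On a subspace of codimension at most $d(1)$, \eqref{eq:identity} then yields
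\[
\langle(\Lambda(1)-\Lambda(q))g,g\rangle\geq k^2(1-q_{\max})\int_D(S_qg)^2\dx
\geq\frac{1-q_{\max}}{C}\,\langle T_Bg,g\rangle.
\]

(c) By \eqref{eq:identity} with $(q_1,q_2)=(1,q)$, there is $C>0$ with $|\langle(\Lambda(q)-\Lambda(1))g,g\rangle|\leq C\int_D(S_1g)^2\dx$ for all $g$. Hence
\[
\bigl\langle\bigl(\pm(\Lambda(q)-\Lambda(1))-\alpha T_B\bigr)g,g\bigr\rangle
\leq-\int_\Omega\rho\,(S_1g)^2\dx,\qquad\rho:=\alpha k^2\chi_B-C\chi_D.
\]
The set $O:=\overline\Omega\setminus\overline D$ is relatively open and contains $\Sigma$. It is connected, since it lies between $\Omega\setminus\overline D$ and the closure of that set. Moreover, $\rho\geq0$ on $O$, and $\rho>0$ on the nonempty open set $B\setminus\overline D$. By corollary~\ref{cor:loc}, the left side takes a negative value on every subspace of finite codimension.
\end{proof}

\begin{remark}\label{rem:closure}
The hypothesis in (c) cannot be weakened to $B\not\subseteq D$. If $B$ is a ball with $\overline B\subset\Omega$ and $D$ is $B$ without its center, then $B\not\subseteq D$ but $T_B=T_D$, so the test in theorem~\ref{thm:test} is passed. The proof in \cite{HPS19a} also needs $B\not\subseteq\overline D$, since Theorem~4.1 of that paper requires $B\setminus\overline D$ to have positive measure.
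\end{remark}

\end{document}
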